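\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Top}{\mathrm{Top}}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm{L}}}
\newcommand{\Cat}{\mathrm{Cat}_{\infty}}
\newcommand{\Sn}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\NN}{\mathbb{N}}
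\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Equiv}{Equiv}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\title{On the rigidity of the theories of topoi and presentable categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every Grothendieck topos can be built from the point by limits and colimits, without noninvertible $2$-morphisms. We deduce that a topos $X$, and every geometric morphism to $X$, can be recovered from the abstract $(2,1)$-category of topoi over $X$. We prove the same for locales, $n$-topoi and $\infty$-topoi. Each of these theories therefore has a contractible space of autoequivalences, and we prove that the $\infty$-category of presentable $\infty$-categories does too.
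\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix $0\leq n\leq\infty$, and let $\Top$ be the $\infty$-category of Grothendieck $n$-topoi and geometric morphisms.\footnote{Our conventions are those of \cite{HTT,HA}. From here on, `topos' means `$n$-topos'.} For $n=0$ this is the category of locales, and for $n=1$ it is the $(2,1)$-category of ordinary Grothendieck topoi. As an abstract $\infty$-category, $\Top$ seems to have forgotten most of topos theory. Its objects no longer come with sheaves, and the noninvertible transformations between geometric morphisms are gone.

The \emph{reconstruction problem} asks whether anything has really been lost. Does the slice $\Top_{/X}$ determine $X$? Does every equivalence between two slices come from an equivalence of topoi? In particular, can $\Top$ have a symmetry, such as a duality that exchanges open and closed subtopoi? This is the case of topoi of a general question formulated by Remy van Dobben de Bruyn \cite[\S 1]{vD}, who answered it for schemes.

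Our solution rests on a recipe that produces all of $\Top_{/X}$ from its terminal object.
\begin{enumerate}[{G.}1]
\item Finite sets. Form the finite coproducts of copies of $X$.
\item The convergent sequence. Form the limit $N_X$ of a tower of these, which is the space $\NN\cup\{\infty\}$ relative to $X$.
\item The Sierpi\'nski topos. Coequalize the identity and the shift of $N_X$, keeping the point $\infty$ fixed. The result is the topos $\Fun([1],X)$ of arrows of $X$.
\item Diagram topoi. Glue copies of the Sierpi\'nski topos to obtain $\Fun(C,X)$ for any small $\infty$-category $C$.
\item All topoi. Form iterated pullbacks of diagram topoi.
\end{enumerate}
The decisive step is G.3, which produces a noninvertible $2$-morphism, with a definite direction, out of conical limits and colimits.

The colimits in this recipe are \emph{distributive}: they are preserved by the product with any object. Call a functor \emph{exact} if it preserves small limits and distributive colimits. Our main result is the following.

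\begin{theorem}[Reconstruction]\label{thm:main}
For any topoi $X$ and $K$, the assignment $f\mapsto K\times_X(-)$ defines a fully faithful functor
\[
\Map_{\Top}(K,X)\to\Fun(\Top_{/X},\Top_{/K}),
\]
whose essential image consists of the exact functors. It restricts to an equivalence
\[
\Equiv(K,X)\simeq\Equiv(\Top_{/X},\Top_{/K}).
\]
\end{theorem}

No finiteness or completeness is assumed of $X$ and $K$, and they need not have any points. Step G.3 also applies to the $\infty$-category $\PrL$ of presentable $n$-categories and colimit-preserving functors, and we obtain the following.

\begin{theorem}[Rigidity]\label{thm:rigid}
The spaces $\Aut(\Top)$ and $\Aut(\PrL)$ of autoequivalences are contractible.
\end{theorem}

The second assertion of Theorem \ref{thm:main} remains true if one works only with topoi that have enough points, or only with hypercomplete $\infty$-topoi (Theorem \ref{thm:sub}).

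\subsection*{Other rigidity theorems}
Peter Freyd \cite{Freyd} determined the autoequivalences of several familiar categories, among them topological spaces. W.~Edwin Clark and George Bergman \cite{CB} treated rings. Shinichi Mochizuki \cite{Mochizuki} recovered a locally noetherian scheme from the category of schemes of finite type over it. Van Dobben de Bruyn \cite{vD} removed the finiteness hypotheses, answering questions of Martin Brandenburg; his theorem is the analogue for schemes of the second assertion of Theorem \ref{thm:main}.

The arguments for spaces and schemes first recover the underlying set of an object, and then its topology. That route is closed for topoi, which can be nontrivial and have no points. We know of no earlier version of our two theorems for any $n\geq1$. Because we construct the Sierpi\'nski topos by limits and colimits, our method also handles functors that are not equivalences.

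For higher categories, Bertrand To\"en \cite{Toen} computed the autoequivalences of the theory of $\infty$-categories, and Clark Barwick and Christopher Schommer-Pries \cite{BSP} those of the theory of $(\infty,n)$-categories. In Proposition \ref{prop:diagrams} we use a technique from these papers: one identifies a functor on a dense subcategory, where $0$-truncatedness disposes of all questions of coherence.

Two more ingredients have precedents. Step G.5 is the standard presentation of a topos by generators and relations (cf.\ \cite[\S 6.3.4]{HTT}, \cite{AL}). As for G.3, it is classical that the Sierpi\'nski \emph{space} is a quotient of the convergent sequence, and the shift of the pointed convergent sequence is the operator with which Dustin Clausen and Peter Scholze define solid modules \cite{CS}.

\subsection*{Plan}
There are three parts. In the first we carry out steps G.1--5. In the second we show that an exact functor preserves diagram topoi, hence \'etale morphisms, hence sheaves, and we deduce Theorem \ref{thm:main}. In the third we treat subcategories of $\Top$ and then $\PrL$.

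\part{Building topoi from the point}

\section{Topoi and diagram topoi}

An \emph{$n$-category} is an $\infty$-category with $(n-1)$-truncated mapping spaces; this is no condition if $n=\infty$. We write $\Sn$ for the $n$-category of $(n-1)$-truncated spaces and $\Cat$ for the $\infty$-category of small $\infty$-categories.

A \emph{topos} is an accessible left exact localization of $\Fun(C,\Sn)$ for some $C\in\Cat$. A morphism $g\colon W\to Z$ of $\Top$ is given by its inverse image $g^*\colon Z\to W$, a functor that preserves small colimits and finite limits. The terminal topos is $\Sn$. The mapping spaces of $\Top$ may be large, and we form functor categories in a larger universe.

We use the following standard facts.
\begin{enumerate}[{(T.}1{)}]
\item $\Top$ has small limits and colimits. The colimit of a diagram is the limit of the underlying $\infty$-categories along the inverse images. The limit of a tower is their limit along the direct images \cite[6.3.2.3, 6.3.3.1, 6.3.4.7]{HTT}.
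\item The product of two topoi is their tensor product as presentable $\infty$-categories (\cite[4.8.1.19]{HA}, \cite{AL}).
\item For $U\in Z$, the space of lifts of $g\colon W\to Z$ to $Z_{/U}$ is naturally equivalent to $\Map_W(1,g^*U)$ \cite[\S 6.3.5]{HTT}.
\item If $D$ is a small $n$-category with finite limits, then the space of morphisms $Z\to\Fun(D^{\op},\Sn)$ is the space of left exact functors $D\to Z$ \cite[6.1.5.2]{HTT}.
\item If $j\colon Z_1\to Z$ is an open subtopos with closed complement $i\colon Z_0\to Z$, then $Z$ is the $\infty$-category of triples $(B\in Z_0,\ M\in Z_1,\ B\to i^*j_*M)$ \cite[\S A.8]{HA}.
\end{enumerate}

\begin{remark}
These references treat $n=\infty$. For finite $n$, passage to $(n-1)$-truncated objects identifies $\Top$ with the reflective subcategory of $n$-localic $\infty$-topoi \cite[\S 6.4.5]{HTT}. This subcategory contains the presheaves on any $D$ as in (T.4) \cite[6.4.5.6]{HTT}, and it is closed under slicing over $(n-1)$-truncated objects \cite[2.3.16]{DAGV}. Moreover, passage to truncated objects is tensoring with $\Sn$ \cite[4.8.1.22]{HA}. So the statements for finite $n$ follow by restriction to truncated objects.
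\end{remark}

\begin{remark}\label{rmk:etale}
A morphism equivalent to some $Z_{/U}\to Z$ is called \emph{\'etale}. By (T.3), the functor $U\mapsto Z_{/U}$ from $Z$ to $\Top_{/Z}$ is fully faithful and left exact, and it carries $g^*$ to base change along $g$, naturally in $g$. Thus the \'etale morphisms form a cartesian fibration over $\Top$, by passage to the target, and this fibration is classified by the functor $Z\mapsto Z$, $g\mapsto g^*$.
\end{remark}

\begin{notation}
For a topos $X$ and $C\in\Cat$, let $X[C]=\Fun(C,X)$. A functor $C\to C'$ induces a morphism $X[C]\to X[C']$ whose inverse image is restriction, so we have a functor
\[
X[-]\colon\Cat\to\Top_{/X}.
\]
We abbreviate $X[[m]]$ to $X[m]$. The elements of $[m]$ give $m+1$ sections $X\to X[m]$, the \emph{vertices}.
\end{notation}

\begin{lemma}\label{lem:diagram}
Let $X$ be a topos.
\begin{enumerate}[(a)]
\item The functor $X[-]$ preserves colimits, and $Z\times_XX[C]\simeq Z[C]$ naturally in $Z\in\Top_{/X}$ and in $C$.
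\item If $C_U\to C$ is the left fibration classified by $U\in\Sn[C]$, then $X[C_U]\to X[C]$ is the \'etale morphism attached to the inverse image of $U$, naturally in $U$.
\item For any $I\in\Cat$ there are $C_I\in\Cat$ and a diagram $I\to\Sn[C_I]$ that induces an equivalence $\Map(Z,\Sn[C_I])\simeq\Fun(I,Z)^{\simeq}$ for every topos $Z$.
\item The object $X[m]$ of $\Top_{/X}$ is $0$-truncated. Two morphisms $X[l]\to X[m]$ over $X$ are equal if they agree on the vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $\Fun(-,X)$ carries colimits to limits, and (T.2) gives $X[C]\simeq X\times\Sn[C]$. With (T.1), this proves (a). For $X=\Sn$, assertion (b) is the straightening equivalence $\Fun(C_U,\Sn)\simeq\Fun(C,\Sn)_{/U}$. The general case follows by taking the product with $X$.

For (c), let $C_I$ be the closure of the truncated corepresentable functors in $\Fun(I,\Sn)$ under finite colimits. Then $C_I^{\op}$ is the free $n$-category with finite limits on $I$, and (T.4) applies.

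Finally, by (a) and (T.4), the morphisms $Z\to X[m]$ over $X$ form the set of chains $V_1\supseteq\dots\supseteq V_m$ of subterminal objects of $Z$. A subterminal object of $\Fun([l],X)$ is determined by its values, which proves (d).
\end{proof}

\section{The convergent sequence and the Sierpi\'nski topos}

\begin{construction}\label{con:sequence}
The finite sets $T_k=\{0,\dots,k\}$ form a tower, in which $T_{k+1}\to T_k$ is $t\mapsto\min(t,k)$. Set
\[
N_X=\lim_kX[T_k]\in\Top_{/X}.
\]
Each $i\in\NN\cup\{\infty\}$ gives a compatible family of elements $\min(i,k)\in T_k$, and so a section $i\colon X\to N_X$. The maps $t\mapsto\min(t+1,k)$ form an endomorphism of the tower, and so give the \emph{shift} $\sigma\colon N_X\to N_X$. We regard $N_X$ as a pointed object of $\Top_{/X}$ with base point $\infty$, and $\sigma$ as a pointed morphism.
\end{construction}

For a sequence $M=(M_i)_{i\in\NN}$ of objects of $X$, write $M^+=(M_{i+1})_{i\in\NN}$ and
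\[
GM=\colim_k\prod_{i\geq k}M_i.
\]
The projections $\prod_{i\geq k}M_i\to\prod_{i\geq k}M_{i+1}$ induce an equivalence $s\colon GM\to GM^+$.

\begin{lemma}\label{lem:sequence}
The topos $N_X$ is the $\infty$-category of triples
\[
(B\in X,\quad M\in X^{\NN},\quad\beta\colon B\to GM).
\]
The functor $\infty^*$ carries such a triple to $B$, and $\sigma^*$ carries it to $(B,M^+,s\beta)$.
\end{lemma}

\begin{proof}
By (T.1), an object of $N_X$ consists of two sequences $(M_i)$ and $(R_k)$ of objects of $X$ together with equivalences $R_k\simeq M_k\times R_{k+1}$. Its direct image in $X[T_k]$ is $(M_0,\dots,M_{k-1},R_k)$.

For finite $i$, the element $i\in T_{i+1}$ has a single preimage in each later $T_k$. So the section $i$ is the base change of a summand of $X[T_{i+1}]$, and it is an open embedding. Its inverse image is $(M,R)\mapsto M_i$. These open subtopoi are disjoint, so their union is an open subtopos $j\colon X^{\NN}\to N_X$. The object $j_*M$ has $R_k=\prod_{i\geq k}M_i$.

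The closed complement consists of the objects for which every $M_i$ is terminal. This is the image of the fully faithful functor $\infty_*$, whose left adjoint is $(M,R)\mapsto\colim_kR_k$. Hence $\infty^*j_*=G$, and (T.5) gives the description of $N_X$.

The shift identifies $N_X$ with the summand complementary to the section $0$. Thus $\sigma^*(M,R)=(M^+,R^+)$, which gives the last formula.
\end{proof}

Write $\underline{A}$ for the constant sequence with value $A$. The functor
\[
(B\to A)\longmapsto(B,\ \underline{A},\ B\to A\to G\underline{A})
\]
preserves colimits and finite limits, since these are computed on the first two components. So it defines a morphism $q\colon N_X\to X[1]$ over $X$. This morphism carries $\infty$ to the vertex $0$ and every finite $i$ to the vertex $1$, and $q\sigma=q$.

\begin{proposition}\label{prop:sierpinski}
The morphism $q$ exhibits $X[1]$, pointed by the vertex $0$, as the coequalizer of
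\[
\id,\sigma\colon N_X\rightrightarrows N_X
\]
in the $\infty$-category of pointed objects of $\Top_{/X}$.
\end{proposition}

\begin{proof}
By (T.1), the coequalizer is the equalizer $L$ of $\id$ and $\sigma^*$, formed in $\infty$-categories over $X$ by means of $\infty^*$. We must show that $q^*\colon\Fun([1],X)\to L$ is an equivalence. The functor $G$ is computed pointwise in diagram topoi, so applying $\Fun(C,-)$ to $q^*$ has the effect of replacing $X$ by $X[C]$. It is therefore enough to show, for every $X$, that $q^*$ is an equivalence on spaces of objects.

By Lemma \ref{lem:sequence}, the map $N_X^{\simeq}\to X^{\simeq}\times(X^{\NN})^{\simeq}$ has fibre $\Map(B,GM)$ over $(B,M)$. The map $\sigma^*$ covers $(B,M)\mapsto(B,M^+)$, and it acts on fibres by $s$. The equalizer of the two maps on the base, formed over $X^{\simeq}$, is the space of pairs $(B,M)$ equipped with equivalences $M_i\simeq M_{i+1}$. The constant sequences identify this space with $X^{\simeq}\times X^{\simeq}$.

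Since limits commute with limits, we obtain a map $L^{\simeq}\to X^{\simeq}\times X^{\simeq}$ whose fibre over $(B,A)$ is $\Map(B,EA)$, where $EA$ is the equalizer of
\[
\id,s\colon G\underline{A}\rightrightarrows G\underline{A}.
\]
The fibre of $\Fun([1],X)^{\simeq}$ over $(B,A)$ is $\Map(B,A)$, and $q^*$ acts on fibres by the diagonal $A\to EA$. It remains to see that this diagonal is an equivalence.

Filtered colimits in $X$ commute with finite limits. Hence $EA\simeq\colim_kA^{H_k}$, where $H_k$ is the coequalizer, in spaces, of the identity and the successor map of the set $\{k,k+1,\dots\}$. The space $H_k$ is the ray $[k,\infty)$, which is contractible. So each diagonal $A\to A^{H_k}$ is an equivalence, and so is their colimit.
\end{proof}

\section{The Generation Theorem}

\begin{definition}
A small colimit cocone $(Z_i\to Z)$ in $\Top_{/X}$ is \emph{distributive} if $(W\times_XZ_i\to W\times_XZ)$ is a colimit cocone for every $W\in\Top_{/X}$. A functor $\Top_{/X}\to\Top_{/K}$ is \emph{exact} if it preserves small limits and carries distributive colimit cocones to colimit cocones. We write $\Ex(X,K)$ for the full subcategory of $\Fun(\Top_{/X},\Top_{/K})$ spanned by the exact functors.
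\end{definition}

Both notions refer only to the abstract $\infty$-categories involved. Every equivalence is exact. So is base change along any morphism $K\to X$, because it is a right adjoint and colimits in slices are computed in $\Top$.

\begin{example}\label{ex:distributive}
By Lemma \ref{lem:diagram}(a), the functor $X[-]$ carries every colimit of $\Cat$ to a distributive colimit. The pointed coequalizer of Proposition \ref{prop:sierpinski} is the colimit of a finite diagram in $\Top_{/X}$ with terms $X$ and $N_X$. It too is distributive, since its product with $W$ is the cocone of the same proposition for $W$.
\end{example}

\begin{theorem}[Generation]\label{thm:generation}
A full subcategory $\cE\subseteq\Top_{/X}$ that is closed under small limits and distributive colimits is all of $\Top_{/X}$.
\end{theorem}

\begin{proof}
The subcategory $\cE$ contains the terminal object. By Example \ref{ex:distributive} it contains, in turn, each $X[T_k]$, the limit $N_X$, and $X[1]$. Since $[0]$ and $[1]$ generate $\Cat$ under colimits, it contains every $X[C]$.

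Next let $W$ be any topos. Write it as a left exact localization of some $\Sn[C]$, generated by a family of morphisms $(u_j)_{j\in J}$ indexed by a set. Then $\Map(Z,W)$ is the union of those components of $\Map(Z,\Sn[C])$ on which the inverse image inverts every $u_j$. By Lemma \ref{lem:diagram}(c), this says that
\[
W\simeq\Sn[C]\times_{\Sn[C_{J\times[1]}]}\Sn[C_J],
\]
where the first morphism classifies the family $(u_j)$ and the second classifies the universal family of identities. Taking the product with $X$, we find that $X\times W$ lies in $\cE$.

Finally, any $p\colon Z\to X$ is the pullback of $\id\times p\colon X\times Z\to X\times X$ along the diagonal $X\to X\times X$. This is a pullback in $\Top_{/X}$ for the first projections, so $Z$ lies in $\cE$.
\end{proof}

\begin{corollary}\label{cor:groupoid}
Every natural transformation between exact functors is an equivalence.
\end{corollary}

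\begin{proof}
Apply Theorem \ref{thm:generation} to the objects at which it is an equivalence.
\end{proof}

\part{The reconstruction of topoi}

\section{Exact functors preserve diagram topoi}

Throughout this part, $\Phi\colon\Top_{/X}\to\Top_{/K}$ is an exact functor.

\begin{lemma}\label{lem:cosimplicial}
Let $Y^{\bullet}$ be a cosimplicial object of $\Top_{/K}$. Any family of equivalences $\alpha_m\colon Y^m\simeq K[m]$ that respects the vertices underlies an equivalence of cosimplicial objects.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:diagram}(d), all these objects are $0$-truncated. So they span an ordinary category, in which naturality is a condition. For $\delta\colon[l]\to[m]$, the morphisms $\alpha_m\circ Y^{\delta}\circ\alpha_l^{-1}$ and $K[\delta]$ agree on the vertices of $K[l]$. By the same lemma they are equal.
\end{proof}

\begin{proposition}\label{prop:diagrams}
There is an equivalence $\Phi(X[C])\simeq K[C]$, natural in $C\in\Cat$.
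\end{proposition}

\begin{proof}
The functor $\Phi$ preserves the terminal object and its finite coproducts. So $\Phi(X[T])\simeq K[T]$ naturally in the finite set $T$. Everything in Construction \ref{con:sequence} is obtained from maps of finite sets by passing to a limit. Hence $\Phi(N_X)\simeq N_K$, compatibly with the sections and with the pointed morphism $\sigma$.

Proposition \ref{prop:sierpinski} and Example \ref{ex:distributive} now give an equivalence $\Phi(X[1])\simeq K[1]$ compatible with $q$. It respects both vertices, as these are the images of the sections $\infty$ and $0$.

In $\Cat$ one has $[m]\simeq[1]\sqcup_{[0]}\dots\sqcup_{[0]}[1]$. So we obtain equivalences $\Phi(X[m])\simeq K[m]$ that respect the vertices, and by Lemma \ref{lem:cosimplicial} they are natural in $[m]\in\Delta$.

The subcategory $\Delta\subset\Cat$ is dense \cite{JT}, and the functors $\Phi(X[-])$ and $K[-]$ preserve colimits. Each is therefore the left Kan extension of its restriction to $\Delta$, and the equivalence extends to $\Cat$.
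\end{proof}

\section{Exact functors preserve sheaves}

\begin{proposition}\label{prop:etale}
The functor $\Phi$ preserves \'etale morphisms. For every $Z\in\Top_{/X}$, the induced functor
\[
\Phi_Z\colon Z\to\Phi Z
\]
between the $\infty$-categories of \'etale morphisms to $Z$ and to $\Phi Z$ preserves small colimits and finite limits.
\end{proposition}

\begin{proof}
Let $F\colon I\to Z$ be a small diagram, and put $C=C_I$. By Lemma \ref{lem:diagram}(c), $F$ is the inverse image of the universal diagram $U\colon I\to\Sn[C]$ along a morphism $Z\to\Sn[C]$. Together with the structure map of $Z$, this gives a morphism $g\colon Z\to X[C]$ over $X$. Extend $U$ to a colimit cocone $I^{\rhd}\to\Sn[C]$. Its inverse image extends $F$ to a colimit cocone in $Z$.

By Lemma \ref{lem:diagram}(b), we have
\[
Z_{/F(i)}\simeq Z\times_{X[C]}X[C_{U(i)}],
\]
naturally in $i\in I^{\rhd}$. Since $\Phi$ preserves pullbacks, Proposition \ref{prop:diagrams} gives
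\[
\Phi(Z_{/F(i)})\simeq\Phi Z\times_{K[C]}K[C_{U(i)}]\simeq(\Phi Z)_{/h^*U(i)},
\]
again naturally in $i$. Here $h$ is the composite of $\Phi(g)\colon\Phi Z\to K[C]$ with the projection to $\Sn[C]$.

The case $I=[0]$ shows that $\Phi$ preserves \'etale morphisms. In general we see that $\Phi_Z$ carries the colimit cocone $F$ to the colimit cocone $h^*U$. Finally, $\Phi_Z$ is left exact because finite limits of \'etale morphisms are computed in $\Top_{/Z}$ and $\Top_{/\Phi Z}$ (Remark \ref{rmk:etale}).
\end{proof}

\begin{construction}\label{con:theta}
Since $\Phi$ preserves \'etale morphisms and pullback squares, it induces a map between the cartesian fibrations of \'etale morphisms over $\Top_{/X}$ and $\Top_{/K}$. By Remark \ref{rmk:etale}, straightening this map makes the functors $\Phi_Z$ natural in $Z$. By Proposition \ref{prop:etale}, they are the inverse images of geometric morphisms
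\[
\varepsilon_Z\colon\Phi Z\to Z,
\]
which are thus natural in $Z\in\Top_{/X}$.

At the terminal object we obtain a morphism $\rho(\Phi)=\varepsilon_X\colon K\to X$. The naturality squares of the structure maps $Z\to X$ then give a natural transformation
\[
\theta_Z\colon\Phi Z\to K\times_XZ
\]
from $\Phi$ to base change along $\rho(\Phi)$.

This construction consists of restricting $\Phi$ to \'etale morphisms and straightening; Proposition \ref{prop:diagrams} served only to verify properties. So $\rho(\Phi)$ and $\theta$ are functorial in $\Phi$.
\end{construction}

\section{Proof of the Reconstruction Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Corollary \ref{cor:groupoid}, the $\infty$-category $\Ex(X,K)$ is a space. Base change and Construction \ref{con:theta} give maps
\[
b\colon\Map(K,X)\to\Ex(X,K)\quad\text{and}\quad\rho\colon\Ex(X,K)\to\Map(K,X).
\]
By Remark \ref{rmk:etale}, base change along $f$ restricts to $f^*$ on \'etale morphisms to $X$, naturally in $f$. Hence $\rho b\simeq\id$. The transformation $\theta\colon\Phi\to b\rho(\Phi)$ is an equivalence by Corollary \ref{cor:groupoid}, and it is functorial in $\Phi$. Hence $b\rho\simeq\id$. This proves the first assertion.

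If $f$ is an equivalence, then so is $b(f)$. Conversely, let $\Phi$ be an equivalence. Then $\Phi$ and its inverse are exact, so both preserve \'etale morphisms. Thus $\Phi_X\colon X\to K$ is an equivalence, and so is $\rho(\Phi)$.
\end{proof}

The case $X=K=\Sn$ gives the first half of Theorem \ref{thm:rigid}, in a stronger form.

\begin{corollary}\label{cor:toprigid}
The $\infty$-category of endofunctors of $\Top$ that preserve small limits and colimits is contractible. In particular, $\Aut(\Top)$ is contractible.\qed
\end{corollary}

\part{Further rigid theories}

\section{Hypercomplete topoi and topoi with enough points}

\begin{theorem}\label{thm:sub}
Let $\cT\subseteq\Top$ be a full subcategory, closed under equivalence, such that $Z\in\cT$ implies that $N_Z$, every $Z[C]$, and every $Z_{/U}$ lie in $\cT$. Then for $X,K\in\cT$, base change is an equivalence
\[
\Equiv(K,X)\simeq\Equiv(\cT_{/X},\cT_{/K}).
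\]
\end{theorem}

\begin{proof}
Let $\Phi\colon\cT_{/X}\to\cT_{/K}$ be an equivalence. Consider the limit and colimit diagrams used in the proofs of Propositions \ref{prop:diagrams} and \ref{prop:etale}, for $Z\in\cT_{/X}$. Their terms are diagram topoi over $X$ or $K$, the topoi $N_X$ and $N_K$, and topoi \'etale over $Z$ or $\Phi Z$. All of these lie in $\cT$. So the diagrams are also limits and colimits in $\cT_{/X}$ and $\cT_{/K}$, and both proofs apply to $\Phi$ and to its inverse.

It follows that every $\Phi_Z$ is an equivalence. In Construction \ref{con:theta}, the morphisms $\varepsilon_Z$ and $\rho(\Phi)$ are therefore equivalences, and hence so is $\theta_Z$. As in the proof of Theorem \ref{thm:main}, the map $\rho$ is inverse to base change.
\end{proof}

\begin{example}
The theorem applies to the topoi with enough points and, when $n=\infty$, to the hypercomplete $\infty$-topoi. Both classes are closed under slicing. Both properties also pass from $Z$ to any topos that admits a jointly conservative family of inverse image functors to $Z$. For $Z[C]$ the evaluations form such a family, and for $N_Z$ the sections $i\in\NN\cup\{\infty\}$ do, by Lemma \ref{lem:sequence}.
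\end{example}

\section{Presentable categories}

Limits in $\PrL$ are limits of the underlying $\infty$-categories, and colimits are their limits along the right adjoints \cite[5.5.3.13, 5.5.3.18]{HTT}. The terminal category is a zero object $0$, and a morphism is zero if all its values are initial. We have $\Map(\Sn,\cC)\simeq\cC^{\simeq}$, and inverse images make $\Top^{\op}$ a subcategory of $\PrL$.

Here $\Sn$ is neither initial nor terminal, so we must first single it out.

\begin{lemma}\label{lem:retract}
If there is a nonzero morphism $F\colon\cC\to\Sn$ in $\PrL$, then $\Sn$ is a retract of $\cC$. Every nonzero retract of $\Sn$ in $\PrL$ is equivalent to $\Sn$.
\end{lemma}

\begin{proof}
Let $t$ be the terminal object of $\cC$. As $F$ is nonzero, there is a point $a\in F(t)$. The functor $x\mapsto F(x)\times_{F(t)}\{a\}$ preserves colimits, since colimits in $\Sn$ are universal, and it carries $t$ to a point. So it is a retraction of the morphism $\Sn\to\cC$ that picks out $t$.

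Now suppose given $i\colon\cR\to\Sn$ and $r\colon\Sn\to\cR$, with an equivalence $\eta\colon ri\simeq\id$ and with $\cR\neq0$. The functor $e=ir$ has the form $A\times(-)$, and $A$ is nonempty because $\id\simeq rei$. The equivalence $\mu=i\eta r\colon ee\simeq e$ is given by an equivalence $m\colon A\times A\to A$.

Naturality and invertibility of $\eta$ give $\eta ri\simeq ri\eta$. Hence $\mu e\simeq e\mu$, that is,
\[
m\times\id_A\simeq\id_A\times m\colon A^3\to A^2.
\]
Fix the third variable and project to the first factor. We find that $m$ is homotopic to the first projection $A\times A\to A$. So this projection is an equivalence, and its fibre $A$ is contractible. Thus $ir\simeq\id$ and $\cR\simeq\Sn$.
\end{proof}

\begin{lemma}\label{lem:prsimplex}
Any autoequivalence $\Phi$ of $\PrL$ carries the simplicial object $\Fun([\bullet],\Sn)$ to an equivalent simplicial object.
\end{lemma}

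\begin{proof}
The category $\Phi^{-1}\Sn$ is nonzero, so it receives a nonzero morphism from $\Sn$. Applying $\Phi$ gives a nonzero morphism $\Phi\Sn\to\Sn$. By Lemma \ref{lem:retract}, $\Sn$ is a retract of $\Phi\Sn$, so $\Phi^{-1}\Sn$ is a nonzero retract of $\Sn$. The same lemma now gives $\Phi\Sn\simeq\Sn$.

It follows that $\Phi$ fixes the products $\Sn^T$, naturally in the finite set $T$. By (T.1), $N_{\Sn}$ is the colimit in $\PrL$ of the $\Sn^{T_k}$. By Proposition \ref{prop:sierpinski}, $\Fun([1],\Sn)$ is the equalizer over $\Sn$ of $\id$ and $\sigma^*$. And $\Fun([m],\Sn)$ is an iterated fibre product over $\Sn$ of copies of $\Fun([1],\Sn)$. We thus obtain equivalences
\[
\Phi\Fun([m],\Sn)\simeq\Fun([m],\Sn)
\]
compatible with the evaluations at all vertices.

Under these equivalences, each structure map of $\Phi\Fun([\bullet],\Sn)$ becomes a functor whose composite with every evaluation is an evaluation. Such a functor is left exact. So this simplicial object lies in the subcategory $\Top^{\op}$, and Lemma \ref{lem:cosimplicial} completes the proof.
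\end{proof}

\begin{construction}\label{con:free}
Let $[m]_+$ be obtained from $[m]$ by adding a new greatest element $\top$. For $\delta\colon[l]\to[m]$, the extension $[l]_+\to[m]_+$ has a left adjoint $\delta^{\flat}\colon[m]_+\to[l]_+$, which fixes $\top$. Let $P^m$ be the fibre, in $\PrL$, of the evaluation
\[
\Fun([m]_+^{\op},\Sn)\to\Sn
\]
at $\top$. Restriction along the maps $\delta^{\flat}$ makes $P^{\bullet}$ a cosimplicial object of $\PrL$.

The category $P^m$ consists of the presheaves on $[m]_+$ that are empty at $\top$. So it is equivalent to $\Fun([m]^{\op},\Sn)$, the free presentable $n$-category on $[m]$. Its noninitial subterminal objects are the representables $y(0)<\dots<y(m)$, and restriction along $\delta^{\flat}$ carries $y(i)$ to $y(\delta i)$. These full subcategories therefore form a cosimplicial subobject $[\bullet]\subset P^{\bullet}$, and restriction to it is an equivalence
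\[
\Map_{\PrL}(P^{\bullet},\cC)\simeq\Fun([\bullet],\cC)^{\simeq},
\]
natural in $\cC$.
\end{construction}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
By Corollary \ref{cor:toprigid}, only $\PrL$ remains. The object $P^{\bullet}$ is obtained from $\Fun([\bullet],\Sn)$ by reindexing and taking fibres. So Lemma \ref{lem:prsimplex} gives $\Phi P^{\bullet}\simeq P^{\bullet}$ for any autoequivalence $\Phi$. We obtain equivalences of simplicial spaces
\[
\Fun([\bullet],\cC)^{\simeq}\simeq\Map(P^{\bullet},\cC)\simeq\Map(\Phi P^{\bullet},\Phi\cC)\simeq\Fun([\bullet],\Phi\cC)^{\simeq},
\]
natural in $\cC$. The functor $\cC\mapsto\Fun([\bullet],\cC)^{\simeq}$ from $\infty$-categories to simplicial spaces is fully faithful \cite{JT}. So these come from equivalences of $\infty$-categories $\cC\simeq\Phi\cC$, natural in $\cC$. Equivalences preserve colimits, and hence $\Phi\simeq\id$. Thus $\Aut(\PrL)$ is connected.

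By the same full faithfulness and the Yoneda lemma, the loop space of $\Aut(\PrL)$ at the identity is the space of automorphisms of $P^{\bullet}$. By freeness, restriction identifies the space of endomorphisms of $P^{\bullet}$ with the space of cosimplicial functors $[\bullet]\to P^{\bullet}$. An automorphism preserves noninitial subterminal objects, so the automorphisms of $P^{\bullet}$ correspond to those of the cosimplicial poset $[\bullet]$. These form a point.
\end{proof}

\section{Epilogue: the direction of $2$-morphisms}

Topoi form an $(\infty,2)$-category, whose $2$-morphisms are the natural transformations between inverse images. Reversing the $2$-morphisms does not change the underlying $\infty$-category $\Top$. Even so, $\Top$ tells the two directions apart.

\begin{corollary}
The $(\infty,2)$-category of topoi is not equivalent to the one obtained from it by reversing the $2$-morphisms.
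\end{corollary}

\begin{proof}
By Corollary \ref{cor:toprigid}, such an equivalence would induce the identity of $\Top$, up to natural equivalence. It would then reverse the category of points of $\Sn[1]$ while fixing each of its objects. That category is $[1]$, so this is impossible.
\end{proof}

\begin{remark}
The category of finite locales does have a duality that exchanges open and closed, since it is equivalent to the category of finite posets. Our proof shows where this symmetry breaks: at the single infinite limit in step G.2.
\end{remark}

We have used the invertible $2$-morphisms throughout, in order to form limits and colimits. We do not know whether they too can be discarded.

\begin{question}
For $n\geq1$, is every autoequivalence of the homotopy category of $\Top$ isomorphic to the identity?
\end{question}

\end{document}
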